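# Identity Testing with a Confused Collector on Every Graph

Claude

*Autonomous unpublished manuscript*

## Abstract

A *confused collector* draws samples from an unknown distribution but reports only which cell of a hidden clustering each sample fell in. Ferreira Pinto Jr. and Harms showed that uniformity can be tested without querying the collector when the cells are the components of a random subgraph of a path or cycle. They asked which other graphs, and which other target distributions, admit such a tester.

We show that every graph does, provided that each vertex is isolated with constant probability and each cell is named after its least element. For every target $\nu$ with support size $n$ and $\|\nu\|_\infty\le c\epsilon^4$, identity to $\nu$ can be tested under TV distance with zero queries and
$$O\Big(n^{2/3}/\epsilon^{4/3}+n\sqrt{\|\nu\|_\infty}/\epsilon^2\Big)$$
samples. An atom of mass greater than $\epsilon$ can make testing impossible. For uniformity on vertex-transitive graphs, the cells may be named arbitrarily.

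The term $n^{2/3}/\epsilon^{4/3}$ is optimal, already for uniformity. On particular graphs we obtain better bounds, governed by the sizes of the cells. For the components of $G(n,d/n)$ with uniformly random representatives, the sample complexity of uniformity testing is $\Theta(\sqrt n/\epsilon^2)$ for fixed $d<1$ and $\Theta(n^{3/5}/\epsilon^{8/5})$ at the critical point $d=1$.

## 1 Introduction

Suppose that we must decide whether data follow a known distribution, after the data have passed through a process that merges some categories. For example:

1. A database has been deduplicated. Some pairs of similar records were linked by mistake, and each linked group now appears under one identifier.
2. An instrument fails to separate some pairs of similar chemical species, and reports each chain of confused species as one.
3. Observations on a map are recorded by region, and some boundaries between regions have been lost.

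In each case we may know which pairs are at risk of being confused, without knowing which pairs were confused. The same errors affect every sample, so they do not average out.

Ferreira Pinto Jr. and Harms [FH24] introduced the *confused collector* to model this situation. In their main theorem, each edge of an $n$-vertex path or cycle is deleted with probability $\rho$, and the collector cannot distinguish vertices that remain connected. For $\rho\ge\widetilde\Omega(n^{-1/5}\epsilon^{-4/5})$, they test uniformity with $\widetilde O(\sqrt n/(\rho^{3/2}\epsilon^2))$ samples and no queries to the collector. They ask which random clusterings of graphs admit efficient zero-query testers, and whether identity can be tested for a non-trivial class of targets [FH24, Section 1.3].

Their proof uses the Toeplitz or circulant form of the connection probabilities, and the fact that all cells are small. On a general graph, the clustering is bond percolation. It may have cells of every size, and the connection probabilities have no usable formula. We give a tester whose analysis needs no information about either.

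**Modelling the Collector.** We allow every pair of elements its own resolution.

**Definition 1.1 (Percolation Clustering).** Let $V$ be a finite ordered set, and assign a *resolution* $\rho_e\in(0,1]$ to each pair $e$ of elements. The random graph $H$ contains each $e$ independently with probability $1-\rho_e$. Its components are the *cells*, and $C_x$ is the cell of $x$. The *isolation probability* is
$$\kappa:=\min_{x\in V}\mathbb P[C_x=\{x\}].$$
Each cell is labeled by one of its elements. Labels are *ordered* if this is the least element of the cell, and *uniform* if it is a uniformly random element.

The clustering and labels are drawn once and kept hidden. A sample is the label of $C_x$ for an independent $x\sim\mu$. A *zero-query $\epsilon$-tester* for identity to $\nu$ knows $\nu$, the order and the resolutions, and sees only samples. It must accept if $\mu=\nu$ and reject if $\mathsf{dist}_{\mathsf{TV}}(\mu,\nu)>\epsilon$, with probability at least $2/3$ over the clustering, labels and samples.

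A graph of maximum degree $\Delta$ with resolution $\rho$ on its edges, and resolution $1$ on its non-edges, has $\kappa\ge\rho^\Delta$. Dense graphs with rare confusions, such as $G(n,d/n)$, also have constant $\kappa$.

The formal definition in [FH24] uses uniform labels. That choice plays no role there, because the tester only checks labels for equality. A tester for general targets has to read the labels, so the labeling rule now matters. Our upper bounds for general graphs use ordered labels, with an arbitrary order. For uniformity on transitive graphs they hold under every rule.

**Results and Organization.** Part I gives testers for all graphs. Part II shows that the worst-case bound is tight, and determines the sample complexity for the critical random graph.

### 1.1 Part I: Testers for All Graphs

#### 1.1.1 Results

Throughout, $n$ is the support size of the target $\nu$, and $c$ and $L$ denote sufficiently small and sufficiently large absolute constants.

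**Theorem 1.2 (Main theorem).** *Fix any percolation clustering with ordered labels, and let $\epsilon\in(0,1)$. For every $\nu$ with $\|\nu\|_\infty\le c(\kappa\epsilon)^4$, there is a zero-query $\epsilon$-tester for identity to $\nu$ with sample complexity*
$$O\left(\frac{n^{2/3}}{(\kappa\epsilon)^{4/3}}+\frac{n\sqrt{\|\nu\|_\infty}}{(\kappa\epsilon)^2}\right).$$

For uniformity the first term dominates, and the hypothesis reads $\kappa\epsilon=\Omega(n^{-1/4})$. The theorem of [FH24] likewise needs $\epsilon=\widetilde\Omega(n^{-1/4})$.

Some bound on the atoms is necessary. Suppose $\nu(x)>\epsilon$, and join $x$ to another vertex $y$ by a single edge of resolution $1/4$. Moving the mass of $x$ to $y$ is then invisible with probability $3/4$, so no tester exists. Thus a sequence of targets is eventually testable on all graphs, for all fixed $\epsilon$ and $\kappa$, if and only if $\|\nu\|_\infty\to0$. In that case $o(n)$ samples suffice.

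The next theorem adapts to the graph. For $\lambda:V\to[0,\infty)$, write $\lambda[C]=\sum_{x\in C}\lambda_x$ and define
$$\mathsf{col}(\lambda):=\mathbb E\sum_{\text{cells }C}\lambda[C]\big(1-e^{-\lambda[C]}\big).$$
In a sample of size $\mathsf{Poi}(m)$ from $\nu$, the expected number of points that share their label with another point is $\mathsf{col}(m\nu)$. Call the clustering *transitive* if the permutations preserving the resolutions act transitively on $V$.

**Theorem 1.3.** *Fix any percolation clustering with ordered labels. If $m\|\nu\|_\infty\le1$ and*
$$\kappa^2\epsilon^2m^2/n\ \ge\ L\sqrt{\mathsf{col}(m\nu)},$$
*then there is a zero-query $\epsilon$-tester for identity to $\nu$ using $O(m)$ samples. If the clustering is transitive and $\nu$ is uniform on $V$, this holds for every labeling rule.*

Suppose $\|\nu\|_\infty=O(1/n)$, $\kappa=\Omega(1)$, and $\epsilon n^{1/4}$ is at least a large constant. Then $\mathsf{col}(m\nu)=O(m)\cdot\mathbb E\min\{1,m|C_x|/n\}$ for $x\sim\nu$, which gives the following bounds.

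| Cell sizes, for $x\sim\nu$ | Samples |
|---|---|
| $\mathbb E\lvert C_x\rvert=O(1)$ | $O(\sqrt n/\epsilon^2)$ |
| $\mathbb P[\lvert C_x\rvert\ge k]=O(k^{-1/\delta})$ for a fixed $\delta>1$ | $O\big(n^{\frac{2\delta-1}{3\delta-1}}/\epsilon^{\frac{4\delta}{3\delta-1}}\big)$ |
| arbitrary | $O(n^{2/3}/\epsilon^{4/3})$ |

The first row matches the optimal bound for correctly labeled samples [Pan08, VV17]. It includes every graph of constant maximum degree $\Delta$ with a fixed resolution $\rho>1-1/(\Delta-1)$.

#### 1.1.2 Proof Overview

A single large cell can dominate a collision count. We therefore count distinct labels, a statistic related to the coincidence test of [Pan08]. Giving label $r$ weight $w(r)$, the expected count is
$$\mathbb E\sum_C w(\min C)\big(1-e^{-m\mu[C]}\big).$$
If $w\ge0$, this is concave in $\mu$, and singleton cells make it strictly concave. It is maximized at $\nu$ if its gradient there is constant, that is, if
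$$\mathbb E\big[w(\min C_x)\,e^{-m\nu[C_x]}\big]=1\qquad\text{for all }x.$$
This triangular linear system has a unique solution, but a negative entry could destroy concavity. We show that the solution is positive on every graph. Positivity also bounds the weights at vertices with $m\nu(x)\le1$. Heavier vertices are handled by combining several sample sizes.

It remains to show that the statistic is concentrated over the choice of $H$. The bounded-differences inequality gives a variance bound proportional to the number of edges, whereas we need one proportional to the number of samples. We prove such a bound for every graph. The following special case may be of independent interest.

**Theorem 1.4 (Special case of Theorem 3.7).** *In any random graph on $V$ with independent edges, the number of components with at least $k$ vertices has variance $O(|V|/k)$. The implied constant is absolute.*

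The proof explores one cell edge by edge. If an edge noticeably changes the expected number of other large cells, it also noticeably changes the chance that the explored cell stays small. This comparison gives an exponential supermartingale.

### 1.2 Part II: Lower Bounds

**Theorem 1.5.** *For all large $n$ and $n^{-1/4}\le\epsilon\le1/10$, there is a percolation clustering of $[n]$ with $\kappa\ge1/25$ and ordered labels for which zero-query $\epsilon$-testing of uniformity requires $\Omega(n^{2/3}/\epsilon^{4/3})$ samples.*

The next result uses the model of [FH24], with the complete graph in place of the path.

**Theorem 1.6.** *Let $H\sim G(n,d/n)$ with uniform labels, where $n$ is large and $Ln^{-1/4}\le\epsilon\le1/10$. For $d=1$, zero-query $\epsilon$-testing of uniformity has sample complexity $\Theta(n^{3/5}/\epsilon^{8/5})$. For fixed $d<1$ it has sample complexity $\Theta(\sqrt n/\epsilon^2)$, with $L$ and the implied constants depending on $d$.*

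With label queries, $O(\sqrt n/\epsilon^2)$ samples suffice in both theorems (Remark 4.2). Queries can therefore reduce the sample complexity by a polynomial factor, even when a constant fraction of the elements are singletons.

In both proofs, a large cell sampled twice looks like a single element sampled twice. Fluctuations in the number of such cells conceal the extra collisions of a non-uniform distribution. Heavy elements play the same role in lower bounds for equivalence testing [BFR+13, Val11, CDVV14].

### 1.3 Discussion and Open Problems

**Related work.** The zero-query tester of [FH24] first appeared in [FH23]. We know of no published extension to other graphs or to non-uniform targets. In the coarse-label model of [FKKT21], each sample receives a fresh clustering, so the samples are independent and fluctuations of the clustering average out.

Our positivity argument (Lemma 3.1) alternately resamples two clusters. This Markov chain is due to van den Berg, Häggström and Kahn [BHK06]. It is also used in recent proofs of the Kozma–Nitzan gluing conjecture [KN24]; see [Lean26, Bla26, Gou26, OAI26]. The method of Lemma 3.1 belongs to that line of work, and we do not claim it as new. We give a full proof of the identity that we need.

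Ghost vertices and exploration martingales are standard tools in percolation [AKN87, Hut20]. Earlier general concentration results concern the time at which a giant component emerges [Ald16] and, on transitive graphs, the number of vertices in large clusters [Eas24]. We have not found Theorem 3.7 in the literature.

**Questions.** Does Theorem 1.2 hold with uniform labels on non-transitive graphs? Only the analogue of Proposition 3.2 is missing. We also do not know whether the second term in Theorem 1.2 is necessary.

The graph in Theorem 1.5 has unbounded degrees and two different edge resolutions, so the worst-case exponent for bounded-degree graphs remains between $1/2$ and $2/3$. Finally, we have not optimized the dependence on $\kappa$. For paths and cycles with polynomially small $\rho$, the bound of [FH24] is better than ours.

## 2 Preliminaries

Sums $\sum_C$ range over the cells of $H$. We write $\mathbb E[Z;A]$ for $\mathbb E[Z\mathbf 1_A]$, and $x\not\leftrightarrow U$ for the event $C_x\cap U=\emptyset$. A function of sets is *increasing* if it is non-decreasing under inclusion.

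For $S\subseteq V$, let $C_S$ be the union of the cells meeting $S$. For $A$ disjoint from $S$, let $C_S^A$ be the same union in the graph $H-A$ obtained by deleting the vertices of $A$. It shrinks as $A$ grows.

**Fact 2.1.** *The event $\{C_S^A=W\}$ depends only on pairs with an endpoint in $W$. Conditioning on it therefore leaves the law of $H-W$ unchanged. On the event $\{C_S=W\}$, the cell of each $y\notin W$ is $C_y^W$.*

We often pass between cells and vertices using
$$\sum_C f(C)\,z[C]=\sum_{x\in V}z_x\,f(C_x).\tag{1}$$
With $\theta_x:=\mathbb E[1-e^{-\lambda[C_x]}]$, this gives $\mathsf{col}(\lambda)=\sum_x\lambda_x\theta_x\le\lambda[V]$. Also, $\mathsf{col}(s\lambda)\le s\,\mathsf{col}(\lambda)$ for $s\in[0,1]$.

A *sample of intensity $\lambda$* contains each $x$ with multiplicity $T_x\sim\mathsf{Poi}(\lambda_x)$, independently of the other multiplicities and of $H$. The tester sees $T[C]$ copies of the label of $C$. Drawing $\mathsf{Poi}(m)$ points from $\mu$ gives intensity $m\mu$. By Markov's inequality, a tester with expected sample size $O(m)$ can be stopped after $O(m)$ samples at a cost of $1/100$ in error probability.

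## 3 Part I: Testers for All Graphs

### 3.1 Calibrating the Labels

We construct the weights one label at a time. The next lemma eliminates one label $r$, where $U$ is the set of earlier vertices.

**Lemma 3.1.** *Let $U\subset V$ be nonempty, let $r\notin U$, and let $\zeta$ be increasing on $\mathcal S:=\{C:r\in C\subseteq V\setminus U\}$. There are a number $\gamma\ge\zeta(\{r\})$ and a non-negative increasing function $\zeta'$ on subsets of $V\setminus(U\cup\{r\})$ such that, for all $x\notin U$,*
$$\mathbb E\big[\zeta(C_r)-\gamma;\ x\in C_r,\ r\not\leftrightarrow U\big]=\mathbb E\big[\zeta'(C_x);\ x\not\leftrightarrow U\cup\{r\}\big].$$

*Proof.* Define a Markov chain on $\mathcal S$. From state $C$, draw $W$ with the law of $C_U^C$, then use a fresh graph to draw the next state with the law of $C_r^W$. Let $K$ be its transition operator.

Enlarging $C$ shrinks $W$ and hence enlarges the next state, so $K$ preserves increasing functions. Every state moves to $\{r\}$ with positive probability. Hence $K^i\zeta$ converges geometrically to a constant $\gamma\ge\min\zeta=\zeta(\{r\})$. The function
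$$\beta:=\sum_{i\ge0}(K^i\zeta-\gamma)$$
is therefore increasing, and satisfies $\beta-K\beta=\zeta-\gamma$.

For $U\subseteq W\not\ni r$, put $b(W):=\mathbb E\beta(C_r^W)$. Let $Z:=\beta(C_r)-b(C_U)$ when $r\not\leftrightarrow U$, and $Z:=0$ otherwise. Fact 2.1 gives $\mathbb E[Z\mid C_U]=0$, so
$$0=\mathbb E[Z;\ x\not\leftrightarrow U]=\mathbb E[Z;\ x\in C_r,\ r\not\leftrightarrow U]+\mathbb E[Z;\ x\not\leftrightarrow U\cup\{r\}].\tag{2}$$
For $C\in\mathcal S$, Fact 2.1 also gives
$$\mathbb E[Z\mid C_r=C]=\beta(C)-K\beta(C)=\zeta(C)-\gamma.$$

For $C$ disjoint from $U\cup\{r\}$, write $W=C_U^C$ and define
$$\zeta'(C):=\mathbb E\big[\beta(C_r^W)-\beta(C_r^C);\ r\notin W\big],\tag{3}$$
where all three sets are computed in the same graph $H$. Given $W$, the mean of $\beta(C_r^W)$ is $b(W)$. Hence $\mathbb E[Z\mid C_x=C]=-\zeta'(C)$, and (2) is the claimed identity.

It remains to check the two properties of $\zeta'$. Fix $H$. If $r\notin W$, then $C_r^C$ is disjoint from $W$, so $C_r^C\subseteq C_r^W$. Thus the integrand in (3) is non-negative. As $C$ grows, $W$ shrinks. So the event $r\notin W$ persists, $C_r^W$ grows, and $C_r^C$ shrinks. Thus the integrand is increasing in $C$. ∎

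**Proposition 3.2 (Calibration).** *Let $\lambda:V\to[0,\infty)$, and let $\zeta$ be a non-negative increasing function on subsets of $V$. There is $w:V\to\mathbb R$ such that, for every $x\in V$, we have $w(x)\ge\zeta(\{x\})$ and*
$$\mathbb E\big[w(\min C_x)\,e^{-\lambda[C_x]}\big]=\mathbb E\big[\zeta(C_x)\,e^{-\lambda[C_x]}\big].$$

*Proof.* We first prove the following for any percolation clustering. If $U$ is a nonempty initial segment of the order, and $\zeta\ge0$ is increasing on subsets of $V\setminus U$, then there are weights $w(x)\ge\zeta(\{x\})$ with
$$\mathbb E[w(\min C_x);\ x\not\leftrightarrow U]=\mathbb E[\zeta(C_x);\ x\not\leftrightarrow U]\qquad\text{for all }x\notin U.\tag{4}$$
Induct on $|V\setminus U|$, the case $U=V$ being empty. Let $r=\min(V\setminus U)$. The event $\{x\in C_r,\ r\not\leftrightarrow U\}$ is exactly $\{\min C_x=r\}$. By Lemma 3.1, the right side of (4) equals
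$$\gamma\,\mathbb P[\min C_x=r]+\mathbb E\big[(\zeta+\zeta')(C_x);\ x\not\leftrightarrow U\cup\{r\}\big].$$
Set $w(r)=\gamma$, and apply the induction hypothesis to $U\cup\{r\}$ and $\zeta+\zeta'\ge\zeta$.

Now add a ghost vertex $g$, first in the order, and join it to each $y$ with probability $1-e^{-\lambda_y}$. A cell $C$ of the original graph has no edge to $g$ with probability $e^{-\lambda[C]}$, and in that case it remains a cell. So (4) with $U=\{g\}$ is the proposition. ∎

### 3.2 Expectation of the Test Statistic

Fix $m$ and put $a:=m\nu$. Let $J\ge0$ be the least integer with $2^J\ge\|a\|_\infty$. For $0\le j\le J$, define
$$s_j:=2^{-j},\qquad A_j(C):=\exp\Big(-\sum_{y\in C}(s_ja_y-1)_+\Big),$$
and put $A_{-1}:=0$. Then $A_{-1}\le A_0\le\dots\le A_J=1$. The function
$$\zeta_j(C):=e^{s_ja[C]}\big(A_j(C)-A_{j-1}(C)\big)=\exp\Big(\sum_{y\in C}\min\{s_ja_y,1\}\Big)\cdot\Big(1-\frac{A_{j-1}(C)}{A_j(C)}\Big)$$
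is a product of two non-negative increasing functions. Let $w_j$ be the weights given by Proposition 3.2 for $\zeta_j$ and $\lambda=s_ja$.

**Proposition 3.3.** *For every $x\in V$ and $0\le j\le J$,*
$$\sum_{i=0}^J\mathbb E\big[w_i(\min C_x)\,e^{-s_ia[C_x]}\big]=1\qquad\text{and}\qquad\zeta_j(\{x\})\le w_j(x)\le e/\kappa.\tag{5}$$

*Proof.* The $i$-th summand equals $\mathbb E[A_i(C_x)-A_{i-1}(C_x)]$, so the sum telescopes. The lower bound on $w_j$ is part of Proposition 3.2. Since $w_j\ge0$, keeping only the event $C_x=\{x\}$ in the $j$-th summand gives
$$\kappa\,w_j(x)e^{-s_ja_x}\le\mathbb EA_j(C_x)\le A_j(\{x\})\le e^{1-s_ja_x}.\qquad∎$$

**Definition 3.4 (Test Statistic).** For each $0\le j\le J$, draw $\mathsf{Poi}(s_jm)$ samples, and let $S_j$ be the set of distinct labels among them. Define
$$X:=\sum_{j=0}^J2^j\sum_{r\in S_j}w_j(r).$$

**Lemma 3.5 (Gap in expected values).** *For every distribution $\mu$ on $V$,*
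$$\mathbb E_\nu X-\mathbb E_\mu X\ \ge\ \frac{\kappa\,m^2\,\mathsf{dist}_{\mathsf{TV}}(\mu,\nu)^2}{2(n+2m)}.$$

*Proof.* Put $z:=m\mu-a$. Then
$$\mathbb E_\nu X-\mathbb E_\mu X=\sum_j2^j\,\mathbb E\sum_Cw_j(\min C)\,e^{-s_ja[C]}\big(e^{-s_jz[C]}-1\big).$$
By (1) and (5),
$$\sum_j\mathbb E\sum_Cw_j(\min C)\,e^{-s_ja[C]}z[C]=\sum_xz_x=0.$$
Add these equations and write $h(u):=e^{-u}-1+u$, to obtain
$$\mathbb E_\nu X-\mathbb E_\mu X=\sum_j2^j\,\mathbb E\sum_Cw_j(\min C)\,e^{-s_ja[C]}\,h(s_jz[C]).$$
Every term is non-negative, and $h(u)\ge u^2/2$ for $u\le0$. Keep only the singleton cells $\{x\}$ with $z_x<0$, and use $w_j(x)\ge\zeta_j(\{x\})$. This gives the lower bound
$$\frac\kappa2\sum_{x:\,z_x<0}z_x^2\sum_js_j\big(A_j(\{x\})-A_{j-1}(\{x\})\big).$$
Let $i$ be the least index with $s_ia_x\le1$. Then $A_i(\{x\})=1$, so the inner sum is at least $s_i\ge1/(1+2a_x)$.

Every $x$ with $z_x<0$ lies in the support of $\nu$. Over these $x$, the quantities $1+2a_x$ sum to at most $n+2m$, and the quantities $|z_x|$ sum to $m\,\mathsf{dist}_{\mathsf{TV}}(\mu,\nu)$. Cauchy–Schwarz completes the proof. ∎

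### 3.3 Concentration of the Test Statistic

In this subsection, $H$ is any random graph on $V$ with independent edges, and $\lambda:V\to[0,\infty)$ is arbitrary. Recall that $\theta_x=\mathbb E[1-e^{-\lambda[C_x]}]$. All implied constants are absolute.

We first show that revealing one small cell says little about a sum over all cells.

**Lemma 3.6.** *Suppose $|F(C)|\le1-e^{-\lambda[C]}$ for every set $C$. Put $Z:=\sum_CF(C)$ and $D_x:=\mathbb E[Z\mid C_x]-\mathbb EZ$. Then*
$$\mathbb E\big[e^{-\lambda[C_x]/2}D_x^2\big]=O(\theta_x)\qquad\text{and}\qquad\big|\mathbb E\big[e^{-\lambda[C_x]/2}D_x\big]\big|=O(\theta_x).$$

*Proof.* Explore $C_x$ as follows. While some unrevealed pair joins a discovered vertex of $C_x$ to an undiscovered vertex, reveal whether the first such pair is an edge. Let $(\mathcal F_i)$ be the resulting filtration, and define the martingales
$$q_i:=\mathbb E[e^{-\lambda[C_x]}\mid\mathcal F_i],\qquad u_i:=\mathbb E[Z-F(C_x)\mid\mathcal F_i].$$
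At the end, $C_x$ is known and no pair inside $V\setminus C_x$ has been revealed. So the final values are $q_\infty=e^{-\lambda[C_x]}$ and $u_\infty=\mathbb E[Z-F(C_x)\mid C_x]$.

**One step.** Condition on $\mathcal F_i$. Let the next pair lead to the undiscovered vertex $y$ and be present with probability $p$. Write $(q^0,u^0)$ and $(q^1,u^1)$ for the next values when it is absent and present, respectively. Let $\mathbb E^0$ denote expectation given $\mathcal F_i$ with the pair absent. This is again a product measure.

Adding the edge merges $C_x$ with $C_y$ if they are distinct, and changes no other cell. Therefore
$$u^0-u^1=\mathbb E^0[F(C_y);\ x\notin C_y],$$
$$q^0-q^1=\mathbb E^0\big[e^{-\lambda[C_x]}(1-e^{-\lambda[C_y]});\ x\notin C_y\big].$$
Given $C_y=C\not\ni x$, the cell of $x$ has the law of $C_x^C$. Since $C_x^C\subseteq C_x$ in every graph, the conditional mean of $e^{-\lambda[C_x]}$ is at least $q^0$. It follows that
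$$q^0-q^1\ \ge\ q^0\,\mathbb E^0\big[1-e^{-\lambda[C_y]};\ x\notin C_y\big]\ \ge\ q^0\,|u^0-u^1|.$$
Thus $\alpha:=1-q^1/q^0\in[0,1)$ and $\beta:=u^1-u^0$ satisfy $|\beta|\le\alpha$.

**A supermartingale.** For either sign, consider $\varphi(s):=\sqrt{1-s\alpha}\;e^{\pm s\beta/5}$ on $[0,1]$. With $\alpha_s:=\alpha/(1-s\alpha)\ge|\beta|$,
$$\frac{\varphi''(s)}{\varphi(s)}=-\frac{\alpha_s^2}2+\Big(-\frac{\alpha_s}2\pm\frac\beta5\Big)^2\le\alpha_s^2\Big(-\frac12+\frac{49}{100}\Big)\le0.$$
Hence $(1-p)\varphi(0)+p\varphi(1)\le\varphi(p)$. Since $q_i=q^0(1-p\alpha)$ and $u_i=u^0+p\beta$, this says that $\sqrt{q_i}\,e^{\pm u_i/5}$ is a supermartingale.

**Conclusion.** Put $\xi:=(u_\infty-u_0)/5$ and $G:=e^{-\lambda[C_x]/2}$. We have shown that $\mathbb E[Ge^{\pm\xi}]\le\sqrt{q_0}\le1$. Also $\mathbb EG\ge1-\theta_x$, so
$$\mathbb E[G(e^{\pm\xi}-1)]\le\theta_x.$$
The inequalities $e^{\pm\xi}-1\ge\pm\xi$ and $\cosh\xi-1\ge\xi^2/2$ give $|\mathbb E[G\xi]|\le\theta_x$ and $\mathbb E[G\xi^2]\le2\theta_x$. Finally,
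$$D_x=5\xi+F(C_x)-\mathbb EF(C_x),$$
and $\mathbb EF(C_x)^2\le\mathbb E|F(C_x)|\le\theta_x$. Both claims follow. ∎

**Theorem 3.7 (Variance of sums over cells).**

1. *If $0\le F(C)\le\min\{\lambda[C],1\}$ for every $C$, then $Z=\sum_CF(C)$ satisfies $\operatorname{Var}Z=O(\mathsf{col}(\lambda)+\mathbb EZ)$.*
2. *$\operatorname{Var}\sum_C(1-e^{-\lambda[C]})=O(\mathsf{col}(\lambda))$.*

Taking $\lambda\equiv1/k$ and $F(C)=\mathbf 1[|C|\ge k]$ gives Theorem 1.4.

*Proof.* For any $F$ that vanishes when $\lambda[C]=0$, identity (1) gives
$$\operatorname{Var}Z=\mathbb E\sum_CF(C)(Z-\mathbb EZ)=\sum_{x:\,\lambda_x>0}\lambda_x\,\mathbb E\Big[\frac{F(C_x)}{\lambda[C_x]}D_x\Big].\tag{6}$$

For the first claim, suppose initially that $F(C)=0$ whenever $\lambda[C]>1$. Lemma 3.6 applies to $F/2$, and shows that $\mathbb E[D_x^2;\ \lambda[C_x]\le1]=O(\theta_x)$. Apply Cauchy–Schwarz to (6) and use $F(C)^2/\lambda[C]\le F(C)$. This yields
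$$\operatorname{Var}Z=O\Big(\sqrt{\mathbb EZ\cdot\mathsf{col}(\lambda)}\Big).\tag{7}$$

In general, write $Z=\sum_{j\ge0}Z_j$. Here $Z_0$ sums over cells with $\lambda[C]\le1$, and $Z_j$ for $j\ge1$ sums over cells with $2^{j-1}<\lambda[C]\le2^j$. Inequality (7) bounds $\operatorname{Var}Z_0$.

For $j\ge1$, (7) applies to $Z_j/2$ with $2^{-j}\lambda$ in place of $\lambda$. Each contributing cell has $2^{-j}\lambda[C]>1/2$, so $\mathbb EZ_j=O(\mathsf{col}(2^{-j}\lambda))$. Therefore
$$\operatorname{Var}Z_j=O(\mathsf{col}(2^{-j}\lambda))=O(2^{-j}\mathsf{col}(\lambda)).$$
Summing standard deviations proves the first claim.

For the second, write $1-e^{-u}=ue^{-u/2}+f(u)$, where $0\le f(u)\le\min\{u^2,u,1\}$. Since $f(u)=O(u(1-e^{-u}))$, the first claim gives $\operatorname{Var}\sum_Cf(\lambda[C])=O(\mathsf{col}(\lambda))$. For $F(C)=\lambda[C]e^{-\lambda[C]/2}$, equation (6) and the second bound of Lemma 3.6 give variance $O(\sum_x\lambda_x\theta_x)=O(\mathsf{col}(\lambda))$. ∎

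We now include the randomness of the sample.

**Corollary 3.8.** *Let $T$ be a sample of intensity $\lambda$.*

1. *If $f$ takes values in $[0,1]$, then $X_f:=\sum_Cf(C)\mathbf 1[T[C]\ge1]$ satisfies $\operatorname{Var}X_f=O(\mathsf{col}(\lambda)+\mathbb EX_f)=O(\lambda[V])$.*
2. *The number of repeats $R:=\sum_C(T[C]-1)_+$ satisfies $\mathsf{col}(\lambda)/2\le\mathbb ER\le\mathsf{col}(\lambda)$ and $\operatorname{Var}R=O(\mathsf{col}(\lambda))$.*

*Proof.* Use the law of total variance. Given $H$, the counts $T[C]$ are independent Poisson variables.

For the first claim, $\mathbb E\operatorname{Var}[X_f\mid H]\le\mathbb EX_f\le\lambda[V]$, and Theorem 3.7(1) applies to $\mathbb E[X_f\mid H]$.

For the second, if $N\sim\mathsf{Poi}(u)$, then $(N-1)_+$ has mean $u-(1-e^{-u})=\int_0^u(1-e^{-v})\,dv$. By concavity this lies between $u(1-e^{-u})/2$ and $u(1-e^{-u})$. Its variance is at most $\min\{u^2,u\}=O(u(1-e^{-u}))$. Finally,
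$$\mathbb E[R\mid H]=\lambda[V]-\sum_C(1-e^{-\lambda[C]}),$$
so Theorem 3.7(2) applies. ∎

### 3.4 Testing Identity Without Queries

Put $g:=\kappa\epsilon^2m^2/(6n)$. When $m\le n$, Lemma 3.5 shows that $\mathbb E_\nu X-\mathbb E_\mu X\ge g$ for every $\mu$ that is $\epsilon$-far from $\nu$.

*Proof of Theorem 1.2.* Set
$$m:=L\left(\frac{n^{2/3}}{(\kappa\epsilon)^{4/3}}+\frac{n\sqrt{\|\nu\|_\infty}}{(\kappa\epsilon)^2}\right).$$
Since $1/n\le\|\nu\|_\infty\le c(\kappa\epsilon)^4$, we have $m\le L(c^{1/3}+c^{1/2})n\le n$, on choosing $c$ after $L$.

The tester computes $X$ and accepts if and only if $X\ge\mathbb E_\nu X-g/2$. Its expected sample size is at most $2m$.

For any $\mu$, apply Corollary 3.8(1) to each $S_j$, with $f(C)=\kappa w_j(\min C)/e$. Summing standard deviations and using $2^J\le1+2m\|\nu\|_\infty$, we get
$$\sqrt{\operatorname{Var}_\mu X}\le\sum_{j=0}^J\frac{2^j}{\kappa}\,O\big(\sqrt{2^{-j}m}\big)=O\left(\frac{\sqrt m+m\sqrt{\|\nu\|_\infty}}\kappa\right).$$
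By the choice of $m$, the quantity $6\kappa g=\kappa^2\epsilon^2m^2/n$ is at least $L^{3/2}\sqrt m$ and at least $Lm\sqrt{\|\nu\|_\infty}$. So the standard deviation is $O(g/L)$, and Chebyshev's inequality bounds both error probabilities by $O(1/L^2)$. ∎

*Proof of Theorem 1.3.* Here $J=0$ and $m\le n$. Write $w:=w_0$, so that $1\le e^{a_x}\le w(x)\le e/\kappa$. Put $Q:=\mathsf{col}(a)$. Since
$$Q\ge\sum_xa_x(1-e^{-a_x})\ge\frac{m^2}{2n},$$
the hypothesis implies $Q\ge L^2/4$.

Draw $N\sim\mathsf{Poi}(m)$ samples, and let $S_0$ be their set of labels. Define
$$R:=N-|S_0|,\qquad X':=\sum_{r\in S_0}(w(r)-1),\qquad Y:=R-X'=N-X.$$
By Lemma 3.5, $\mathbb E_\mu Y\ge\mathbb E_\nu Y$ for all $\mu$, with a gap of at least $g$ when $\mu$ is $\epsilon$-far. The tester has two steps:

1. Reject if $R>20Q$.
2. Reject if $Y>\mathbb E_\nu Y+g/2$, and otherwise accept.

**First step.** If $\mu=\nu$, this step rejects with probability at most $1/20$, by Markov's inequality. If $\mathsf{col}(m\mu)\ge80Q$, it rejects with probability $1-O(1/Q)$, by Corollary 3.8(2) and Chebyshev's inequality.

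**Second step.** We may now assume $\mathsf{col}(m\mu)<80Q$, which includes the case $\mu=\nu$. By (1) and (5),
$$\mathbb E\sum_C(w(\min C)-1)\,a[C]\,e^{-a[C]}=\sum_xa_x\big(1-\mathbb Ee^{-a[C_x]}\big)=Q.$$
Using $1-e^{-u}\le ue^{-u}+u(1-e^{-u})$, we deduce that $\mathbb E_\nu X'\le(1+e/\kappa)Q$. Consequently,
$$\mathbb E_\mu X'=\mathbb E_\mu R-\mathbb E_\mu Y\le80Q-\mathbb E_\nu Y\le80Q+\mathbb E_\nu X'=O(Q/\kappa).$$
Corollary 3.8 now gives $\operatorname{Var}_\mu X'=O(Q/\kappa^2)$ and $\operatorname{Var}_\mu R=O(Q)$. Thus $Y$ has standard deviation $O(\sqrt Q/\kappa)=O(g/L)$, and the second step errs with probability $O(1/L^2)$.

**Transitive clusterings.** If the clustering is transitive and $\nu$ is uniform, then $\mathbb Ee^{-a[C_x]}$ does not depend on $x$. The constant weight $w=1/\mathbb Ee^{-a[C_x]}$ satisfies (5), which is all that the proofs used about the weights. The tester then depends only on $N$ and $|S_0|$, so the labeling rule is irrelevant. ∎

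## 4 Part II: Lower Bounds

### 4.1 The Hard Distributions

Let $V=[n]$, $t:=m/n$ and $\eta:=5\epsilon\le1/2$. In both proofs, $t$ is at most a small constant and $m\to\infty$. Fix a set $V_0$ of at least $n/2$ vertices. Following [Pan08], we compare two cases.

- In the *uniform case*, every vertex has intensity $t$.
- In the *perturbed case*, each $x\in V_0$ has intensity $t(1+\eta\sigma_x)$, for independent uniform signs $\sigma_x$. The other vertices have intensity $t$.

With probability $1-o(1)$ we have $\sum_x\sigma_x=o(n)$. The normalized perturbed intensity is then at TV distance at least $(1-o(1))\eta/4>\epsilon$ from uniform. In both cases the sample has at least $m/4$ points with probability $1-o(1)$. To rule out testers with $m/4$ samples, it therefore suffices to show that the observed label counts in the two cases are within TV distance $1/4$.

We use the following standard fact. If the coordinates of two product distributions have $\chi^2$-divergences summing to $s\le1$, then their TV distance is $O(\sqrt s)$.

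The next lemma shows that the perturbation is visible mainly through cells sampled exactly twice.

**Lemma 4.1.** *Let $t,\eta\le1/2$, and let $S$ be a sum of $k$ independent uniform signs. Let $P=\mathsf{Poi}(tk)$, let $P'$ be the mixture $\mathsf{Poi}(tk+t\eta S)$, and put $d_i:=P'(i)-P(i)$. Then*
$$\text{(a) }\sum_i\frac{d_i^2}{P(i)}\le\eta^4t^2,\qquad\text{(b) }|d_i|\le2\eta^2t^2k,\qquad\text{(c) }\sum_{i\ne2}\frac{d_i^2}{P(i)}=O(\eta^4t^3k).$$

*Proof.* Write $u:=tk$ and $\pi_i(v):=e^{-v}v^i/i!$, with $\pi_i:=0$ for $i<0$. We have
$$\sum_i\frac{\pi_i(u+y)\,\pi_i(u+y')}{\pi_i(u)}=e^{yy'/u}.$$
Let $S'$ be an independent copy of $S$. The even moments of $S/\sqrt k$ are at most those of a standard Gaussian, and its odd moments vanish. Hence
$$1+\sum_i\frac{d_i^2}{P(i)}=\mathbb Ee^{t\eta^2SS'/k}\le(1-\eta^4t^2)^{-1/2}\le1+\eta^4t^2,$$
which is (a).

Taylor's theorem gives $|d_i|\le\frac12\eta^2t^2k\,\sup_{0\le v\le2u}|\pi_i''(v)|$. Since $\pi_i''=\pi_{i-2}-2\pi_{i-1}+\pi_i$, this proves (b).

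If $u\ge1$, then (c) follows from (a). If $u<1$ and $i\ge3$, the supremum is at most $9(2u)^{i-2}/(i-2)!$. The sum in (c) is therefore at most
$$O\big((\eta^2t^2k)^2\big)\cdot\Big(1+\frac1u+\sum_{i\ge3}\frac{4^i\,u^{i-4}\,i!}{((i-2)!)^2}\Big)=O\Big(\frac{(\eta^2t^2k)^2}u\Big)=O(\eta^4t^3k).\qquad∎$$

### 4.2 A Worst-Case Graph

*Proof of Theorem 1.5.* Let $m:=cn^{2/3}/\epsilon^{4/3}$, so that $t\le c$, and put $k:=\lfloor1/(4t)\rfloor$.

**The graph.** Form $\lfloor n/(2k)\rfloor=\Theta(m)$ disjoint *blocks* of $k$ vertices, and designate one vertex of each block as its *port*. The remaining vertices form $V_0$ and come first in the order.

Each pair inside a block is an edge with probability $2/k$. Each pair consisting of a port and a vertex of $V_0$ is an edge with probability $1/n$. There are no other edges. For small $c$, the block size $k$ is large, and $\kappa\ge(1-2/k)^{k-1}/e\ge1/25$.

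**Side information.** Let $K_j$ be the component of the port within block $j$. Call block $j$ *hidden* if its port has exactly one edge to $V_0$ and $T[K_j]\in\{0,2\}$. Reveal the following:

- all edges inside blocks, and which blocks are hidden;
- the counts of all block vertices outside the sets $K_j$;
- the port edges and the count $T[K_j]$ of each block that is not hidden.

This information $I$ has the same law in both cases, and is independent of the counts on $V_0$. Given $I$, the hidden blocks are independent. Each is attached to a uniform vertex of $V_0$, and independently has $T[K_j]=2$ with probability
$$p_j=\frac{u_j^2/2}{1+u_j^2/2}\le\frac1{32},\qquad\text{where }u_j:=t|K_j|\le\frac14.$$

Let $B_x$ be the number of hidden blocks attached to $x$ that have count $2$. A hidden block creates no connection between vertices of $V_0$, and does not change the least element of the cell it joins. The observed counts are therefore a function of $I$ and $(T_x+2B_x)_{x\in V_0}$.

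**The hidden blocks.** For large $k$, the graph $G(k,2/k)$ has a component of more than $k/2$ vertices with probability close to $1$ [ER60]. So each block, independently and with probability $\Omega(1)$, is hidden and has $|K_j|\ge k/2$. With probability $1-o(1)$, it follows that $\sum_{j\text{ hidden}}p_j=\Theta(m)$, with constants independent of $c$. Fix such an $I$.

A sum of independent Bernoulli variables is within TV distance $\max_jp_j$ of the Poisson variable with the same mean [BH84]. At a cost of $1/32$ in each of the two cases, we may therefore take the $B_x$ to be independent $\mathsf{Poi}(\tau)$ variables, with $\tau=\Theta(t)$.

**One coordinate.** Use Lemma 4.1 for a single vertex, and let $\Lambda$ be the law of $2B_x$. The $\chi^2$-divergence for $T_x+2B_x$ is $\|d*\Lambda\|^2$, where $\|f\|^2:=\sum_if(i)^2/(P*\Lambda)(i)$.

Split $d=d'+d''$, where $d''$ is the part supported at $2$. By Cauchy–Schwarz and (c),
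$$\|d'*\Lambda\|^2\le\sum_{i\ne2}d_i^2/P(i)=O(\eta^4t^3).$$
Since $(P*\Lambda)(2b+2)\ge e^{-t}\pi_{b+1}(\tau)$, part (b) gives
$$\|d''*\Lambda\|^2\le d_2^2\,e^t\sum_{b\ge0}\frac{\pi_b(\tau)^2}{\pi_{b+1}(\tau)}=d_2^2\,e^t\,\frac{1+\tau}\tau=O(\eta^4t^3).$$
The divergences sum over $V_0$ to $O(n\eta^4t^3)=O(c^3)$. The total TV distance is thus at most $1/16+O(c^{3/2})+o(1)\le1/4$. ∎

### 4.3 The Critical Random Graph

We use two standard facts about $G(n,1/n)$.

- Uniformly in $n$, we have $\mathbb P[|C_x|\ge k]=O(k^{-1/2})$ (see [NP10]).
- For $k\le\sqrt n$, the expected number of tree components with $k$ vertices is $\Theta(nk^{-5/2})$ [ER60].

*Proof of Theorem 1.6.* The clustering is transitive, with $\kappa\ge1/e$. For $d<1$ we have $\mathbb E|C_x|\le1/(1-d)$. Theorem 1.3 gives the upper bound, and the lower bound of [Pan08] applies because the collector can be simulated from correctly labeled samples.

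For $d=1$, the first fact gives $\mathsf{col}(m\nu)=O(m\sqrt t)=O(nt^{3/2})$. Theorem 1.3 then gives the upper bound $O(n^{3/5}/\epsilon^{8/5})$. For the lower bound, take $V_0=V$ and $m:=cn^{3/5}/\epsilon^{8/5}$, so that $cn^{-2/5}\le t\le c$.

**Reduction to cell counts.** In both cases, the law of the label counts is invariant under permutations of $V$. It therefore suffices to compare the multisets of nonzero counts. Put $\widetilde T_C:=T[C]\,\mathbf 1[T[C]\ne2]$. The multiset is determined by $(\widetilde T_C)_C$ together with the number of cells of count $2$.

Call a cell *small* if $|C|<1/t$, and *large* otherwise. Call a large cell *medium* if $|C|\le2/t$. By the second fact, the number $M$ of medium cells has mean $\Omega(nt^{3/2})$, which tends to infinity. By Theorem 3.7(1) with $\lambda\equiv t$, its variance is $O(nt^{3/2}+\mathbb EM)$. Hence $M=\Omega(nt^{3/2})$ with probability $1-o(1)$.

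Fix such an $H$. The cell counts are now independent, and have the laws in Lemma 4.1 with $k=|C|$.

**Large cells.** By (a), a large cell has $\chi^2$-divergence at most $\eta^4t^2\le\eta^4t^3|C|$. At a cost of $O(\sqrt{n\eta^4t^3})$ in TV distance, we may give all large cells their uniform-case law in both cases.

**Small cells.** By (b) and (c), the variable $\widetilde T_C$ for a small cell has $\chi^2$-divergence $O(\eta^4t^3|C|)$. So the two vectors $(\widetilde T_C)_{C\text{ small}}$ can be coupled to agree except with probability $O(\sqrt{n\eta^4t^3})$.

Given $\widetilde T_C=0$, the probability that $T[C]=2$ is $P(2)/(P(0)+P(2))$ in the uniform case, and the analogous ratio for $P'$ in the perturbed case. Both denominators are at least $e^{-2}$. By (b), the two probabilities differ by $O(\eta^2t^2|C|)$.

When the vectors agree, we can therefore couple the numbers $D$ and $D'$ of small cells of count $2$ so that
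$$\mathbb E|D-D'|=O(n\eta^2t^2).$$

**Masking the difference.** Condition on $\widetilde T_C$ for the medium cells, and on the counts of the other large cells. With probability $1-o(1)$, there are $\Omega(M)$ medium cells with $\widetilde T_C=0$. Each of them independently has count $2$, with probability in $[1/3,2/3]$.

The number of them with count $2$ is independent of the small cells. Its law is unimodal, with largest atom $O(1/\sqrt M)$. Shifting it by $D-D'$ therefore changes its law by $O(|D-D'|/\sqrt M)$ in TV distance. Altogether, the two cases are within TV distance
$$O\big(\sqrt{n\eta^4t^3}\big)+O\left(\frac{n\eta^2t^2}{\sqrt{nt^{3/2}}}\right)+o(1)=O\big(\eta^2\sqrt n\,t^{5/4}\big)+o(1)=O(c^{5/4})+o(1)\le\frac14.\qquad∎$$

**Remark 4.2 (Testing with queries).** For any percolation clustering of $[n]$ with $\kappa^2\epsilon n\ge L$, uniformity can be tested with $n$ label queries and $O(\sqrt n/(\kappa\epsilon)^2)$ samples. As in [FH24], it suffices to look at singletons.

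Put $b_x:=(1/n-\mu(x))_+$, so that $\sum_xb_x=\mathsf{dist}_{\mathsf{TV}}(\mu,\nu)$. For $x\ne y$, the covariance of the events that $x$ and $y$ are isolated is non-negative, and at most the probability that $xy$ is the only edge at $x$. These probabilities sum over $y$ to at most $1$. Hence the sum of $b_x$ over isolated vertices has mean at least $\kappa\sum_xb_x$ and variance at most $2\sum_xb_x^2\le\frac2n\sum_xb_x$.

By Chebyshev's inequality, an $\epsilon$-far $\mu$ remains $\kappa\epsilon/2$-far after clustering, with probability $1-O(1/L)$. The tester learns the clustering by querying every vertex, and then runs the identity tester of [VV17] on the cells.
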